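\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Roman{main}}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\gr}{\nabla}
\newcommand{\De}{\Delta}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\sg}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\vr}{\varrho}
\newcommand{\ol}{\overline}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cB}{\mathcal{B}}
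\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Rigidity and symmetry breaking for a free boundary problem concerning mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study bounded domains whose torsion function has normal derivative inversely proportional to the mean curvature of the boundary. Balls have this property and are isolated among such domains, and Cavallina asked whether there are any others. We show that the answer depends on the dimension. In the plane the only solutions are discs. In every sufficiently large dimension $N$ there are smooth star-shaped solutions that are not balls, and their number up to similarity grows at least linearly in $N$. For the two phase version of the problem, we obtain symmetry breaking at every conductivity in large dimension, and solutions with a core of arbitrary shape in every dimension.
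\end{abstract}

\section{Introduction}
\subsection{Problem setting and known results}
Let $\Om\subset\RR^N$ ($N\ge2$) be a bounded $\cC^2$ domain with outward unit normal $n$ and mean curvature $H=\dv_\tau n$, so that $H=N-1$ on the unit sphere. By a \emph{core} we mean a bounded open set $D$ of class $\cC^2$, possibly empty, with finitely many components and connected complement. For $\ol D\subset\Om$ and $0<\sg_c\neq1$, let $\sg=\sg_c$ in $D$ and $\sg=1$ elsewhere. We call $(D,\Om)$ a \emph{solution} if, for some constant $d>0$, there is a function $u$ with
\begin{equation}\label{odp}
-\dv(\sg\gr u)=1\ \text{ in }\Om,\qquad u=0\ \text{ and }\ \pa_nu=-d/H\ \text{ on }\pa\Om .
\end{equation}
Concentric balls, and balls with $D=\emptyset$, are solutions with $d=\frac{N-1}N$. These are called \emph{trivial}.

Problem \eqref{odp} is a relative of Serrin's problem \cite{Se}, in which $\pa_nu$ is required to be constant. For $D=\emptyset$ and the particular value $d=\frac{N-1}{N}$, Magnanini and Poggesi \cite{MP} proved that $\Om$ is a ball. The problem with a free constant $d$ was introduced by Cavallina \cite{Ca}, who showed that $d\le\frac{N-1}N$, with equality only for trivial solutions. His other results are local. If $\sg_c$ avoids a set of critical values, every core close to a concentric ball belongs to a solution \cite[Theorem II]{Ca}. At the critical values, all of which exceed $1$, nonradial solutions with a spherical core bifurcate from the trivial ones \cite[Theorem III]{Ca}. Finally, for $D=\emptyset$ the ball is isolated up to similarities \cite[Theorem IV]{Ca}.

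The global question was left open at the end of \cite[Section 5]{Ca}: \emph{if $D=\emptyset$, must a solution be a ball?} To our knowledge it has not been answered in any dimension. For recent rigidity results on a different, exterior problem that couples $\pa_n u$ with $H$, see \cite{Ni}.

\subsection{Main results for overdetermined problem \eqref{odp}}
In the plane, the local result of \cite{Ca} extends to a global one.

\begin{main}\label{thm I}
Let $N=2$ and $D=\emptyset$. Then every solution of \eqref{odp} is a disc.
\end{main}

Our principal result is that the same statement is false in all large dimensions.

\begin{main}\label{thm II}
There is $\al_0\in(0,\frac12)$ with the following property. For every compact interval $K\subset(0,\al_0)$ there is $N_0$ such that, whenever $N\ge N_0$ and $k$ is an integer with $k/N\in K$, problem \eqref{odp} with $D=\emptyset$ has a smooth solution $\Om_{N,k}\subset\RR^N$ that is strictly star-shaped, invariant under $O(k)\times O(N-k)$, and not convex. The corresponding constant is
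\[
d=\frac{N-1}{N}-\frac{9-3\sqrt3}{N^2}+O(N^{-3}).
\]
Different values of $k$ give domains that are not similar.
\end{main}

The last two theorems concern the two phase problem. Neither needs any relation between $\sg_c$ and the critical values.

\begin{main}\label{thm III}
Let $N$ and $k$ be as in Theorem \ref{thm II} and let $0<\sg_c\ne1$. For all small $\rho>0$ there is a nonconvex domain $\Om$, close to $\Om_{N,k}$, such that $(B_\rho(0),\Om)$ solves \eqref{odp}.
\end{main}

\begin{main}\label{thm IV}
Let $N\ge2$ and $0<\sg_c\ne1$, and let $D\neq\emptyset$ be any core. For all small $\rho>0$ there are a point $z$ with $|z|\le\frac12$ and a domain $\Om$, at $\cC^{2,1/2}$ distance $O(\rho^N)$ from the unit ball, such that $(z+\rho D,\Om)$ solves \eqref{odp}. By scaling, $D$ itself is the core of infinitely many solutions.
\end{main}

To prove Theorem \ref{thm II} we use $1/N$ as a small parameter. In the limit, the Laplacian becomes a transport operator and \eqref{odp} becomes a singular ordinary differential equation. This equation has a nonspherical solution, which we show persists for large finite $N$. Large-dimension limits of this kind were used by de Dios Pont \cite{dD} for the hot spots problem, and the use of $O(k)\times O(N-k)$ symmetry to produce nonround hypersurfaces is classical (see \cite{Hs}).

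Section 2 contains the short proof of Theorem \ref{thm I}. In Section 3 we construct approximate solutions, and in Section 4 we correct them to exact ones. Theorems \ref{thm III} and \ref{thm IV} are proved in Section 5, and Section 6 lists what remains open. The appendix contains two technical lemmas.

\section{Only trivial solutions for $N=2$}
We use Blaschke's rolling theorem.

\begin{thm}[\cite{Bl}]
If a bounded convex planar domain of class $\cC^2$ has curvature $0<H\le H_0$, then it contains every disc of radius $1/H_0$ that is tangent to its boundary from the inner side.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm I}]
By Hopf's lemma, $H=d/|\gr u|>0$. An inner boundary component would have total curvature $-2\pi$, so there is none, and $\Om$ is convex. Let $H$ attain its maximum $H_0$ at $x_0$, and let $B\subset\Om$ be the disc of radius $1/H_0$ tangent at $x_0$. Comparing $u$ with the torsion function of $B$ gives $|\gr u(x_0)|\ge1/(2H_0)$, that is, $d\ge\frac12$. By \cite[Theorem I]{Ca}, $d\le\frac12$, with equality only for discs.
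\end{proof}

\section{Approximate solutions for large $N$}
\subsection{Preliminaries}
Let $D=\emptyset$ and $v=-Nu$, and put
\[
\cN(v,c)=D^2v(\gr v,\gr v)-c|\gr v|^2 .
\]
Since $\De v=v_{nn}+Hv_n$ on $\pa\Om$, problem \eqref{odp} is equivalent to
\begin{equation}\label{vp}
\De v=N\ \text{ in }\Om,\qquad v=0\ \text{ and }\ \cN(v,c)=0\ \text{ on }\pa\Om,\qquad c=N(1-d).
\end{equation}
Write $x=(x',x'')\in\RR^k\times\RR^{N-k}$. The word \emph{invariant} always refers to the group $O(k)\times O(N-k)$. Set
\[
\ve=\frac1N,\qquad\al=\frac kN,\qquad\chi_1=\sqrt{\frac{1-\al}\al},\qquad\chi_2=-\frac1{\chi_1},\qquad\ka=\chi_1+\chi_2 .
\]
The matrix $\chi=\operatorname{diag}(\chi_1I_k,\chi_2I_{N-k})$ is traceless and satisfies $\chi^2=I+\ka\chi$. We regard invariant functions as functions of $(X,Y)$ or of $(t,h)$, where
\[
X=\tfrac12|x'|^2,\qquad Y=\tfrac12|x''|^2,\qquad t=X+Y,\qquad h=\chi_1X+\chi_2Y .
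\]
We have $\De t=N$, $\De h=0$, $|\gr t|^2=2t$, $\gr t\cdot\gr h=2h$ and $|\gr h|^2=2(t+\ka h)$. Hence
\begin{equation}\label{lap}
\ve\De=\pa_t+\ve\cD,\qquad\cD=2t\pa_t^2+4h\pa_t\pa_h+2(t+\ka h)\pa_h^2 .
\end{equation}
In these variables $\cN$ depends on $k$ and $N$ only through $\ka$. The following constants appear throughout:
\[
\la=\sqrt3-1,\qquad\mu=3-\sqrt3,\qquad\nu=5+3\sqrt3\in(10,11).
\]

\subsection{The limit problem}
For $\ve=0$, the solutions of $\ve\De v=1$ have the form $V_0=t-f(h)$. Put $p=f'$, so that $\gr V_0=(I-p\chi)x$. On the curve $t=f(h)$ define
\[
a_i=1-p\chi_i,\qquad Q=a_1a_2=1-\ka p-p^2,
\]
\[
\vr=f-hp=a_1X+a_2Y,\qquad\eta=\tfrac12\gr h\cdot\gr V_0=Qh-p\vr .
\]
Since $D^2V_0-I=-f''\gr h\otimes\gr h-p\chi$, the condition $\cN(V_0,1)=0$ on this curve reads
\begin{equation}\label{ode}
\cE(f):=-4\eta^2f''-2p\big((1-\ka p)\eta-p\vr\big)=0 .
\end{equation}
Constant functions $f$ correspond to balls. To find another solution we use the following classical result.

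\begin{thm}[Briot--Bouquet, see \cite{Hi}]\label{BB}
Let $F(P,y,\vartheta)$ be analytic, with $F(0,y_0,\vartheta)=0$, and suppose that $\pa_yF(0,y_0,\vartheta)$ is not a positive integer. Then $Py'=F(P,y,\vartheta)$ has a unique solution that is analytic near $P=0$ and satisfies $y(0)=y_0$. This solution depends analytically on $\vartheta$.
\end{thm}

\begin{proposition}\label{profile}
There is $\al_0\in(0,\frac12)$ such that, for $0<\al<\al_0$, equation \eqref{ode} has a smooth solution $f$ near an interval $[h_-,h_+]$, $h_-<0<h_+$, which depends smoothly on $\al$ and has the following properties.
\begin{enumerate}
\item[(i)] $f(0)=\frac12$, $f'(0)=0$ and $f''(0)=\mu$. In particular, $2\eta=\la h+O(h^2)$.
\item[(ii)] $a_1$, $a_2$, $\vr$ and $\eta/h$ are positive.
\item[(iii)] The curve $t=f(h)$ satisfies $X,Y>0$ for $h_-<h<h_+$, $X=0$ at $h_-$, and $Y=0$ at $h_+$.
\end{enumerate}
\end{proposition}

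\begin{proof}
Put $z=\eta/\vr$ and $E=p-(1-\ka p)z$. Then \eqref{ode} becomes
\begin{equation}\label{sys}
\vr p'=\frac{pE}{2z^2},\qquad\vr z'=Q-\frac{1+\ka z-z^2}{Q}\,\vr p',\qquad\vr'=-hp' .
\end{equation}
We also note that
\begin{equation}\label{XY}
1+\ka z-z^2=\frac{(\chi_1-\chi_2)^2QXY}{\vr^2},\qquad X'=\frac{a_2}{\chi_1-\chi_2},\qquad Y'=-\frac{a_1}{\chi_1-\chi_2},
\end{equation}
and that
\begin{equation}\label{cross}
\vr E'=-(Q+p^2)Q\qquad\text{wherever }E=0\ne z .
\end{equation}

\emph{Step 1: the singular point.} Let $\vartheta=\ka^{-2}$, $P=\ka p$ and $Z=\ka z=Py/(1-P)$. Then $Q=1-P-\vartheta P^2$ and $\ka E=P(1-y)$. With $P$ as the independent variable, \eqref{sys} gives
\begin{equation}\label{yeq}
P\frac{dy}{dP}=\frac{2Qy^2}{(1-P)(1-y)}-\frac{(1-P)(1+Z-\vartheta Z^2)}Q-\frac y{1-P}.
\end{equation}
At $P=0$ the right-hand side equals $(3y^2-1)/(1-y)$. It vanishes at $y_0=1/\sqrt3$, where its derivative is $3+3\sqrt3$. Theorem \ref{BB} therefore provides an analytic solution with $y(0)=y_0$. We recover a solution of \eqref{ode} from
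\[
\frac{d\log\vr}{dp}=-\frac{z+p}Q,\qquad\vr|_{p=0}=\frac12,\qquad h=\vr\,\frac{z+p}Q,\qquad f=\vr+ph .
\]
At $p=0$ we have $dh/dp=(1+y_0)/2=1/\mu$, which proves (i).

\emph{Step 2: reaching $E=0$.} Written for $(P,Z,\vr)$ as functions of $\ka h$, system \eqref{sys} is smooth up to $\vartheta=0$ wherever $Z\ne0$ and $Q,\vr>0$. For $\vartheta=0$ we have $\vr=\frac12$, and \eqref{yeq} reduces to
\begin{equation}\label{y0}
P\frac{dy}{dP}=\frac{3y^2-1}{1-y}-\frac{2Py}{1-P}.
\end{equation}
By Lemma \ref{barrier}, the solution stays above $0.3$ and reaches $y=1$ at points $P_-\in(-\infty,0)$ and $P_+\in(0,1)$. Thus $E$ vanishes at a finite value of $\ka h$ on each side of $0$, transversally by \eqref{cross}. On the compact arc between these two points we have $Q>0$, $1+Z>0$ and $Z/(\ka h)>0$. By continuous dependence, the same holds for small $\vartheta>0$, that is, for small $\al$. In view of \eqref{XY}, (ii) and $X,Y>0$ hold on this arc.

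\emph{Step 3: reaching the axes.} Continue the solution to the right of the arc for as long as $Y\ge0$. By \eqref{cross}, $E$ stays negative. By \eqref{sys} and \eqref{XY}, $p$ decreases while remaining positive, and $z$ increases. Hence $a_1$, $a_2$ and $z$ stay away from zero. By \eqref{XY}, $X$ increases and $Y$ decreases at rates bounded above and below, and $\vr\ge a_1X$ stays away from zero. The solution therefore remains regular until $Y=0$, which happens at a finite $h_+$. The left side is treated in the same way, with $p<0$, $z<0$ and $E>0$.
\end{proof}

\subsection{Higher order corrections}
Fix a compact interval $K\subset(0,\al_0)$. All estimates below are uniform for $\al\in K$. We work on an interval $\mathcal I$ slightly larger than $[h_-,h_+]$, on which (ii) still holds. By compactness we may assume that $\mathcal I$ does not depend on $\al$.

\begin{lemma}\label{approx}
For every $M\ge2$ there are smooth functions $V_j(t,h)$ on $\RR\times\mathcal I$ and numbers $c_j$, with $c_1=3\mu$, such that
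\[
V=\sum_{j=0}^M\ve^jV_j,\qquad c=1+\sum_{j=1}^M\ve^jc_j
\]
satisfy $\De V=N+\ve^M\cD V_M$. Moreover, on the curve $\{V=0\}$, the function $\cN(V,c)$ and its derivatives along the curve are $O(\ve^{M+1})$.
\end{lemma}

\begin{proof}
Let $\ell=-\cE'(f)$ be the linearized operator. Proposition \ref{profile}(i) gives
\[
\ell g=4\eta^2g''+\big((2-4\mu-2\la\mu)h+O(h^2)\big)g'+O(h^2)g,
\qquad 2-4\mu-2\la\mu=\la^2(1-\nu).
\]
We claim that $\ell g=G$ has a smooth solution on $\mathcal I$ whenever $G$ is smooth and $G(0)=0$. The scaling $f\mapsto sf(\cdot/s)$ shows that $\ell\vr=0$. Substitute $g=\vr\int_0^h\theta$ and divide by $4\eta^2\vr/h$. After multiplying $\theta$ by a smooth integrating factor, the equation takes the form
\[
h\theta'-(\nu-1)\theta=G_1
\]
with $G_1$ smooth. Since $\nu$ is not an integer, this can be solved for each monomial in the Taylor polynomial of $G_1$ of degree $9$. For the remainder $h^{10}G_2$ we take $\theta=h^{10}\int_0^1s^{10-\nu}G_2(sh)\,ds$, which is smooth because $\nu<11$. The claim follows.

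Now proceed by induction on $j$. By \eqref{lap} we need $\pa_tV_j=-\cD V_{j-1}$, which determines $V_j$ up to a function $g_j(h)$. The coefficient of $\ve^j$ in $\cN(V,c)|_{V=0}$ is $\ell g_j-c_j|\gr V_0|^2$ plus a known smooth function of $h$. We choose $c_j$ so that the terms other than $\ell g_j$ cancel at $h=0$, and then apply the claim.

Finally, on the cone $\{h=0\}$ we have $\gr V_0=x$, $(D^2V_0-I)x=0$ and $V_1=\mu t^2+\text{const}$. Thus $c_1$ is the second radial derivative of $\mu|x|^4/4$ at $|x|=1$, which is $3\mu$.
\end{proof}

Set
\[
\Om_0=\{x\in\RR^N: h\in\mathcal I,\ V<0\},\qquad\Ga=\pa\Om_0 .
\]
For large $N$, the derivatives $V_X=a_1+O(\ve)$ and $V_Y=a_2+O(\ve)$ are positive. Together with Proposition \ref{profile}(iii), this shows that $\Om_0$ is a smooth, bounded, strictly star-shaped domain with $\Ga=\{V=0\}$.

\section{Existence of nontrivial solutions for large $N$}
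We write $\|\cdot\|_j$ for the $\cC^{j,1/2}$ norm, in which derivatives are measured in operator norm. With this convention, a smooth function of $(t,h)$ has norms bounded independently of $N$. In pointwise estimates, $|D^2\psi|$ denotes the Frobenius norm.

The constants $C$ and $A$ depend only on $K$. The dimension $N$ is always taken large in terms of all other parameters, including $M$. Since $V=V_0+\ve V_1+O(\ve^2)$, the constants in the $O(\ve)$ terms below are then independent of $M$.

\subsection{Computing the derivative of $\Phi$}
Let $\cX$ be the space of invariant functions in $\cC^{2,1/2}(\ol\Om_0)$ that vanish on the orbit $\Ga\cap\{h=0\}$. Let $\cY$ be the invariant part of $\cC^{0,1/2}(\ol\Om_0)\times\cC^{0,1/2}(\Ga)$. For small $w\in\cX$, the map $T_w(x)=e^{-w(x)}x$ is a diffeomorphism onto a strictly star-shaped domain $\Om_w$. Define $v_w$ on $\Om_w$ by $v_w\circ T_w=e^{-2w}V$, and put
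\begin{equation}\label{Phi}
\Phi:\cX\times\RR\to\cY,\qquad\Phi(w,\ga)=\Big((\De v_w)\circ T_w-N,\ \ \cN(v_w,c+\ga)\circ T_w\big|_\Ga\Big).
\end{equation}
Zeros of $\Phi$ give solutions of \eqref{vp}. By the chain rule, $\Phi$ is a pointwise expression in $(x,w,\gr w,D^2w,\ga)$. It is built from smooth scalar functions, derivatives of $V$, a fixed number of products, the matrix $(I-x\otimes\gr w)^{-1}$, and one trace. Hence $\Phi$ is smooth on a ball of radius independent of $N$, and on this ball
\begin{equation}\label{nonlin}
\|\Phi''\|\le CN,\qquad\text{while}\qquad\|\Phi(0,0)\|\le C_M\ve^M .
\end{equation}
The shape derivative of $v_w$ is $\psi=rw$, where $r=x\cdot\gr V-2V=2\vr(h)+O(\ve)>0$. With $q=|\gr V|$ we obtain
\begin{equation}\label{DPhi}
\Phi'(0,0)(w,\ga)=\cL(\psi,\ga)-(w\,x\cdot\gr\De V,\,0),\qquad\cL(\psi,\ga)=(\De\psi,\ \cB\psi-\ga q^2).
\end{equation}
Here, writing $S=D^2V-I$, $\vp=\gr V\cdot\gr\psi$ and $b_0=-x\cdot\gr\cN(V,c)/r$,
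\begin{equation}\label{B}
\cB\psi=q^2\psi_{nn}+2S(\gr V,\gr\psi)-2(c-1)\vp+b_0\psi .
\end{equation}
The heart of the proof is the following estimate.

\begin{proposition}\label{inverse}
For large $N$, the operator $\cL:\cX\times\RR\to\cY$ is invertible and $\|\cL^{-1}\|\le CN^A$.
\end{proposition}

We first record some consequences of Section 3. In $\ol\Om_0$,
\begin{equation}\label{F1}
|V_X-1|+|V_Y-1|\le C(|h|+\ve),\qquad|\De V-N|+|\gr\De V|\le C\ve .
\end{equation}
On $\Ga$ we have $C^{-1}\le q\le C$, the principal curvatures are bounded, and
\begin{equation}\label{F2}
\ve Hq=1+O(\ve),\quad qh_n=2\eta+O(\ve),\quad|S\gr V|\le C(|h|+\ve),\quad|b_0|\le C(h^2+\ve).
\end{equation}
The bound on $b_0$ holds because $\cN(V_0,1)=O(h^2)$ for all $t$.

Let $\psi\in\cX$ be harmonic, and write $\psi|_\Ga=\Psi(h)$. Then
\begin{gather}
-\ve a\Psi''+b\Psi'=-\ve\De_\tau\psi=\ve(H\psi_n+\psi_{nn}),\label{bode}\\
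a=|\gr_\tau h|^2,\qquad b=-\ve\De_\tau h=2\eta/q^2+O(\ve).\notag
\end{gather}
Differentiating $\vp$ gives
\begin{equation}\label{phieq}
q\vp_n=q^2\psi_{nn}+S(\gr V,\gr\psi)+\vp\ \text{ on }\Ga,\qquad\De\vp=2S:D^2\psi+\gr\De V\cdot\gr\psi\ \text{ in }\Om_0 .
\end{equation}
The Hessian of an invariant function $\psi$ consists of a $2\times2$ block, the eigenvalue $\psi_X$ with multiplicity $k-1$, and the eigenvalue $\psi_Y$ with multiplicity $N-k-1$. In particular $\psi_X$, $\psi_Y$ and $\Psi'$ are continuous up to the axes $\{XY=0\}$, and $a\Psi''$ tends to $0$ at the two endpoints of $h(\Ga)$.

\subsection{Inverting the derivative}
The surface measure of $\Ga$ concentrates where $h$ is of order $\sqrt\ve$. We first use the maximum principle to reduce the estimate to this region. For an even integer $J$, put
\[
\xi=h/\sqrt\ve,\qquad\om=1+(\xi/J)^J .
\]
Then $|\om_\xi|\le\om$ and $|\om_{\xi\xi}|\le\om$, while $\xi\om_\xi\ge J\om/2$ for $|\xi|\ge J$.

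\begin{lemma}\label{maxpr}
If $J$ is large enough, depending only on $K$, the following holds for large $N$. Let $\psi\in\cX$ be harmonic, with $|\cB\psi|\le1$ and $|\vp|\le\om$ on $\Ga$. Then
\begin{gather}
|\psi|+|\psi_{nn}|+|\vp_n|\le C\om\log J\quad\text{on }\Ga,\label{e1}\\
|\vp|+(\sqrt\ve+|h|)|\gr\psi|\le C\om,\qquad\ve|\De\vp|\le C(\ve|D^2\psi|+\om)\quad\text{in }\Om_0,\label{e2}\\
\max_\Ga\frac{|\vp|}\om\le\max\Big\{\frac12,\ \max_{\Ga\cap\{|\xi|\le J\}}\big(|\vp|+\ve|\gr\psi|^2\big)\Big\}.\label{e3}
\end{gather}
\end{lemma}

\begin{proof}
No constant in this proof depends on $J$.

\emph{Step 1: the boundary.} Let $G=\max_\Ga(\sqrt\ve+|h|)|\Psi'|/\om$. Since $\Psi(0)=0$, integration gives $|\Psi|\le CG\om\log J$. We have $\vp=2XV_X\psi_X+2YV_Y\psi_Y$, and $\Psi'$ is the derivative along a vector field transversal to this one in the $(X,Y)$ plane. Hence
\begin{equation}\label{psiXY}
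|\psi_X|+|\psi_Y|\le C(|\vp|+|\Psi'|)\quad\text{on }\Ga .
\end{equation}
By \eqref{B} and \eqref{F2}, $|\psi_{nn}|\le C(1+G\log J)\om$. Then \eqref{bode} gives
\[
|\ve a\Psi''-b\Psi'|\le F\om,\qquad F=C(1+\ve G\log J).
\]
Fix a large constant $C_1$, and consider a maximum point of $h|\Psi'|/\om$ on $\{h\ge C_1\sqrt\ve\}$. We may assume that $\Psi'>0$ there. If this point is the right endpoint, then $a\Psi''=0$. Otherwise $(h\Psi'/\om)'\le0$, and so $\Psi''\le\ve^{-1/2}\Psi'$. In both cases
\[
F\om\ge b\Psi'-\ve a\Psi''\ge(h/C-C\sqrt\ve)\Psi'\ge h\Psi'/(2C).
\]
The region $\{h\le-C_1\sqrt\ve\}$ is treated in the same way. On $\{|\xi|\le C_1\}$ we have $a\ge\frac12$, and we apply Gronwall's inequality to $\sqrt\ve\Psi'$ in the variable $\xi$. Altogether $G\le CF$, so $G\le C$ for large $N$. With \eqref{phieq}, this proves \eqref{e1}.

Off the axes, let $\tau$ be the unit vector in the direction of $\gr_\tau h$. Since $D^2\psi(\tau,\tau)=a\Psi''+O(|\psi_X|+|\psi_Y|)$, we also obtain
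\begin{equation}\label{tt}
\ve|D^2\psi(\tau,\tau)|\le C\om .
\end{equation}

\emph{Step 2: the gradient in the interior.} Let $\om_1=\om/\sqrt{\ve+h^2}$. Its first two $\xi$-derivatives are bounded by $C\om_1$. If $\La$ is a large constant and $W$ is either $\om$ or $\om_1$, then for large $N$
\begin{equation}\label{super}
\ve\De(We^{-\La V})\le(C-\La+C_\La\sqrt\ve)We^{-\La V}\le-\tfrac\La2We^{-\La V}.
\end{equation}
Differentiating the equation
\[
2X\psi_{XX}+k\psi_X+2Y\psi_{YY}+(N-k)\psi_Y=0
\]
shows that $\psi_X$ is harmonic when regarded as an invariant function on $\RR^{k+2}\times\RR^{N-k}$. In that space the left-hand side of \eqref{super} gains the term $2\ve\pa_X(We^{-\La V})=O(\sqrt\ve W)$, so $\om_1e^{-\La V}$ is still superharmonic. By \eqref{psiXY} and the maximum principle, $|\psi_X|\le C\om_1$ in $\Om_0$. Likewise $|\psi_Y|\le C\om_1$.

This proves the bound on $\gr\psi$ in \eqref{e2}. The bound on $\De\vp$ follows from \eqref{phieq}, \eqref{F1} and the block structure of the Hessians.

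\emph{Step 3: a Bernstein function.} Let $\beta=\ve|\gr\psi|^2/\om$, so that $\beta\le C\om$. We have
\[
\ve\De\beta\ge2\ve^2|D^2\psi|^2/\om-C\ve|D^2\psi|-C\om .
\]
Therefore, for either choice of sign, $\Theta=\pm\vp+\beta$ satisfies $\ve\De\Theta\ge-C\om$. Let $m$ be the maximum of $\Theta/(\om e^{-\La V})$ on $\ol\Om_0$, and suppose that $m\ge\frac12$. If $\La$ is large, \eqref{super} shows that the maximum is attained at a point $x_0\in\Ga$. In particular $m\le C$, which completes the proof of \eqref{e2}.

At $x_0$ we have
\begin{equation}\label{first}
\Theta_\tau=m\om_\tau,\qquad\Theta_n\ge m(\om_n-\La q\om).
\end{equation}
By \eqref{tt}, the first relation gives
\[
(\pm q+2\ve\psi_n/\om)\,D^2\psi(n,\tau)=O(\ve^{-1/2}\om).
\]
Hence $\ve|\psi_\tau D^2\psi(n,\tau)|\le C\om^2$. If $x_0$ lies on an axis, $\gr\psi$ is normal there and this term does not occur.

Suppose that $|\xi(x_0)|\ge J$. Since $\eta/h>0$, \eqref{F2} gives $\om_n\ge J\om/C$. On the other hand,
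\[
\Theta_n=\pm\vp_n+\frac{2\ve}\om\big(\psi_n\psi_{nn}+\psi_\tau D^2\psi(n,\tau)\big)-\beta\frac{\om_n}\om\le C\om\log J .
\]
For large $J$ this contradicts the second relation in \eqref{first}. Thus $|\xi(x_0)|<J$, and \eqref{e3} follows.
\end{proof}

We now fix $J$ and allow the constants to depend on it.

\begin{lemma}\label{blowup}
For large $N$, every harmonic $\psi\in\cX$ and every $\ga\in\RR$ satisfy
\[
\max_\Ga|\vp|/\om+|\ga|\le C\max_\Ga|\cB\psi-\ga q^2| .
\]
\end{lemma}

\begin{proof}
Suppose not. Then there is a sequence with $N\to\infty$ along which
\begin{equation}\label{norm}
\max\big\{\max_\Ga|\vp|/\om,\ 2|\ga|\max_\Ga q^2\big\}=1,\qquad\max_\Ga|\cB\psi-\ga q^2|\to0 .
\end{equation}
Lemma \ref{maxpr} applies, and we may assume that $\ga\to\ga_\infty$. Write
\[
\av g_\Ga=\frac1{|\Ga|}\int_\Ga g,\qquad\av g_\Om=\frac N{|\Ga|}\int_{\Om_0}g .
\]
By the divergence theorem,
\begin{equation}\label{transfer}
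\av g_\Om=\av{g\,x\cdot n}_\Ga-\ve\av{x\cdot\gr g}_\Om .
\end{equation}

\emph{Step 1: concentration and energy bounds.} We have $\xi b/\sqrt\ve\ge\xi^2/C-C$. The identities $\av{\De_\tau\xi^{2j}}_\Ga=0$ then show, by induction on $j$, that all moments $\av{\xi^{2j}}_\Ga$ are bounded. The same holds for $\av{\xi^{2j}}_\Om$, by \eqref{transfer} and $x\cdot\gr\xi=2\xi$.

On the parts of $\Ga$ where $\xi$ is bounded, the quantities $q$, $a$, $|\gr h|$ and $x\cdot n$ tend to $1$. There we also have
\begin{equation}\label{limits}
\frac b{\sqrt\ve}\to\la\xi,\quad\xi_n\to\la\xi,\quad S\gr h=-\mu\gr h+o(1),\quad\frac{S\gr V}{\sqrt\ve}=-3\la\xi\gr h+o(1).
\end{equation}
These follow from $S=-f''\gr h\otimes\gr h-p\chi+O(\ve)$ and $\mu(1+\la)=3\la$. The density $\mathfrak m$ of $\xi$ with respect to $\av\cdot_\Ga$ solves $(a\mathfrak m)_\xi=-b\mathfrak m/\sqrt\ve$. Therefore it converges locally uniformly to the density of the Gaussian probability measure $d\mathcal G\propto e^{-\la\xi^2/2}d\xi$.

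Let $\mathrm{II}$ be the second fundamental form of $\Ga$. For harmonic $\psi$, Reilly's formula \cite{Re} reads
\[
\int_{\Om_0}|D^2\psi|^2=\int_\Ga\big(2\psi_n\psi_{nn}+H\psi_n^2-\mathrm{II}(\gr_\tau\psi,\gr_\tau\psi)\big).
\]
Combining this with \eqref{e1}, \eqref{e2} and the identity $\av{\ve|\gr\vp|^2}_\Om=\av{\vp\vp_n}_\Ga-\av{\ve\vp\De\vp}_\Om$, we get
\begin{equation}\label{energy}
\av{\ve^2|D^2\psi|^2}_\Om+\av{\ve^2|\De\vp|^2}_\Om+\av{\ve|\gr\vp|^2}_\Om\le C .
\end{equation}

\emph{Step 2: the limit equation.} By \eqref{bode} and Lemma \ref{maxpr}, $\Psi$ is bounded in $\cC^2_{\rm loc}$ as a function of $\xi$. Along a subsequence, $\Psi\to U$ in $\cC^1_{\rm loc}$, where $U(0)=0$ and $U,U',U''$ grow at most polynomially. Moreover, by \eqref{bode} and \eqref{F2}, $\vp|_\Ga$ converges weakly-$*$ on bounded $\xi$-intervals to
\[
LU:=-U''+\la\xi U' .
\]
By \eqref{B}, \eqref{phieq} and \eqref{limits}, in the same sense,
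\[
\vp_n-2S(n,\gr\psi)\rightharpoonup\ga_\infty+LU+9\la\xi U' .
\]
Since $\dv S=\gr\De V$, \eqref{phieq} gives $\dv(\gr\vp-2S\gr\psi)=-\gr\De V\cdot\gr\psi$. Multiply by a polynomial $\zeta(\xi)$ and integrate by parts. Using $\De h=0$, we find
\[
\big\langle\zeta\,(\vp_n-2S(n,\gr\psi))-\vp\zeta'\xi_n\big\rangle_\Ga+\big\langle\vp|\gr h|^2\zeta''+2\zeta'S(\gr h,\sqrt\ve\,\gr\psi)\big\rangle_\Om=o(1).
\]
Apply \eqref{transfer} to the second average. By \eqref{energy}, the error is $O(\sqrt\ve)$. All boundary integrands are bounded by fixed polynomials in $\xi$, so we can pass to the limit:
\begin{equation}\label{weak}
\int_\RR\Big(\zeta\,(\ga_\infty+LU+9\la\xi U')-LU\,L\zeta-2\mu\,\zeta'U'\Big)\,d\mathcal G=0 .
\end{equation}
Let $e_j$ be the orthonormal Hermite polynomials of $\mathcal G$. They satisfy $Le_j=\la je_j$ and $e_j'=\sqrt{\la j}\,e_{j-1}$. Put $U_j=\int Ue_j\,d\mathcal G$ and take $\zeta=e_j$ in \eqref{weak}. Since $\la\xi U'=LU+U''$ and $10-2\mu=\la\nu$, we obtain
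\[
\la^2j(j-\nu)\,U_j=9\la\sqrt{(j+1)(j+2)}\;U_{j+2}+\ga_\infty\delta_{j0}.
\]
The number $\nu$ is not an integer. Hence, if $U_j\ne0$ for some $j\ge1$, then $|U_{j+2i}|\to\infty$ as $i\to\infty$. This is impossible because $U\in L^2(\mathcal G)$. Therefore $U$ is constant, so $U=0$, and the equation for $j=0$ gives $\ga_\infty=0$.

\emph{Step 3: uniform convergence.} We work in the plane of $(|x'|,|x''|)$, near the boundary point with $h=0$. This point stays away from the axes. Let $s$ be arclength along the boundary, measured from this point, and let $\delta$ be the distance to the boundary. On the strip
\[
\Sigma=\{|s|<3J\sqrt\ve,\ 0<\delta<2\ve\},
\]
the measure $\av\cdot_\Om$ is comparable to $\ve^{-3/2}ds\,d\delta$. Thus \eqref{energy} gives
\[
\int_\Sigma|\gr\vp|^2\,ds\,d\delta\le C\ve^{1/2},\qquad\int_\Sigma|\De\vp|^2\,ds\,d\delta\le C\ve^{-1/2}.
\]
By the first bound, the average $\bar\vp(s)$ of $\vp$ over $0<\delta<\ve$ is uniformly $\frac12$-H\"older continuous as a function of $s/\sqrt\ve$.

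Next, rescale by $1/\ve$ a square of side $2\ve$ in $\Sigma$ that is adjacent to the boundary. There $\vp$ solves a uniformly elliptic equation in two variables with bounded coefficients. The right-hand side is $O(\ve^{3/4})$ in $L^2$, the Neumann datum is $O(\ve)$ in $L^\infty$, and the gradient of $\vp$ is $O(\ve^{1/4})$ in $L^2$. The local $L^\infty$ estimate for the Neumann problem \cite[Chapter 5]{Li} and Poincar\'e's inequality give
\[
|\vp(s,0)-\bar\vp(s)|\le C\ve^{1/4}\qquad\text{for }|s|\le2J\sqrt\ve .
\]
So $\vp|_\Ga$ is uniformly close to an equicontinuous family, and its weak convergence to $LU=0$ is uniform on $\{|\xi|\le J\}$. On this set we also have $\ve|\gr\psi|^2=a\Psi_\xi^2+\ve\vp^2/q^2\to0$. By \eqref{e3}, $\max_\Ga|\vp|/\om\le\frac12$ for large $N$. Since $\ga\to0$, this contradicts \eqref{norm}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{inverse}]
We have $\om\le CN^{J/2}$. Hence Lemmas \ref{maxpr} and \ref{blowup}, together with the maximum principle, give
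\[
\max|\psi|+|\ga|\le CN^{A}\|\cL(\psi,\ga)\|
\]
for harmonic $\psi\in\cX$. For general $\psi\in\cX$, subtract the solution of $\De\psi_1=\De\psi$ with $\psi_1|_\Ga=0$. By Lemma \ref{schauder}, the same bound holds with a larger $A$.

On $\Ga$ we have $\psi_{nn}=\De\psi-\De_\tau\psi-H\psi_n$. Lemma \ref{schauder} therefore yields
\[
\|\psi\|_2\le CN^A\big(\|\cL(\psi,\ga)\|+|\ga|+\|\psi\|_1\big).
\]
Interpolating between $\|\psi\|_2$ and $\max|\psi|$ and enlarging $A$ once more, we obtain
\[
\|\psi\|_2+|\ga|\le CN^A\|\cL(\psi,\ga)\|.
\]
Finally, $\psi\mapsto(\De\psi,\cB\psi)$ is a compact perturbation of the isomorphism $\psi\mapsto(\De\psi,\,q^2(\De\psi-\De_\tau\psi+\psi))$. Adding one constraint and one parameter does not change the index. So $\cL$ has index zero and, being injective, is invertible.
\end{proof}

\subsection{Applying the contraction principle}
\begin{proof}[Proof of Theorem \ref{thm II}]
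The exponent $A$ does not depend on $M$, so we may choose $M\ge2A+4$. The last term in \eqref{DPhi} has norm at most $C_M\ve^M$, and thus $\|\Phi'(0,0)^{-1}\|\le CN^A$. By \eqref{nonlin}, for large $N$ the map $\mathrm{Id}-\Phi'(0,0)^{-1}\Phi$ is a contraction of the ball of radius $\ve^{A+3}$ into itself. Its fixed point $(w_*,\ga_*)$ is a zero of $\Phi$, and $\Phi'(w_*,\ga_*)$ is invertible.

The domain $\Om_{N,k}=\Om_{w_*}$ solves \eqref{vp} with constant $c+\ga_*=1+3\mu\ve+O(\ve^2)$. This gives the stated value of $d$. The boundary is of class $\cC^{2,1/2}$, and it is smooth by bootstrapping in $H=d/|\gr u|$.

At $h=0$, the principal curvature in the direction $\tau$ tends to $1-\mu=\sqrt3-2<0$. Hence $\Om_{N,k}$ is not convex. At a small fixed value $h\ne0$, the boundary has three distinct principal curvatures. At any point of an invariant hypersurface with three distinct principal curvatures, their multiplicities are $1$, $k-1$ and $N-k-1$. Since $k<N/2$, these determine $k$, so different values of $k$ give domains that are not similar.
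\end{proof}

\section{More about the two phase case ($D\ne\emptyset$)}
In this section the constants may depend on $N$, $\sg_c$ and $D$. Consider a core $D_\rho=z+\rho D$ that stays at a fixed distance from $\pa\Om_w$. Let $v_1$ and $v_2$ vanish on $\pa\Om_w$ and solve $\De v_1=N$ and $\dv(\sg\gr v_2)=N$. Put $q_i=\pa_nv_i$ and $e=v_2-v_1$. For all $\zeta\in H^1_0(\Om_w)$,
\begin{equation}\label{two}
\int\sg\gr e\cdot\gr\zeta=(1-\sg_c)\int_{D_\rho}\gr v_1\cdot\gr\zeta,\qquad\int\gr e\cdot\gr\zeta=(1-\sg_c)\int_{D_\rho}\gr v_2\cdot\gr\zeta .
\end{equation}
The first identity gives $\|\gr e\|_{L^2}\le C\rho^{N/2}$, and hence $\|\gr v_2\|_{L^1(D_\rho)}\le C\rho^N$. The second identity, Green's representation and boundary Schauder estimates then give $\|q_2-q_1\|_1\le C\rho^N$. Thus
\[
\cR=(N-c-\ga)\,\big[q_1^2(1-q_1/q_2)\big]\circ T_w
\]
is $O(\rho^N)$ in $\cC^{1,1/2}(\Ga)$. It is a continuous and compact function of $(w,\ga,z)$ with values in $\cC^{0,1/2}(\Ga)$.

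Suppose that
\begin{equation}\label{fix}
\Phi(w,\ga)=(0,\cR).
\end{equation}
Then $v_w=v_1$, and so $\cN(v_w,c+\ga)=q_1^2(N-c-\ga-Hq_1)$ on $\pa\Om_w$. It follows that $Hq_2=N-c-\ga$, which means that $(D_\rho,\Om_w)$ solves \eqref{odp}.

\begin{proof}[Proof of Theorem \ref{thm III}]
Take $D_\rho=B_\rho(0)$, so that $\cR$ is invariant. The map $\Phi$ is a local diffeomorphism at $(w_*,\ga_*)$. For small $\rho$, the compact map $(w,\ga)\mapsto\Phi^{-1}(0,\cR)$ sends a ball of radius $C\rho^N$ about $(w_*,\ga_*)$ into itself. Schauder's fixed point theorem gives a solution of \eqref{fix}. Nonconvexity persists under small $\cC^2$ perturbations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm IV}]
Define $\Phi$ by \eqref{Phi}, now with $V=(|x|^2-1)/2$ and $c=1$. We impose no symmetry, and require instead that $w|_\Ga$ be orthogonal to the affine functions. For $y\in\RR^N$ put
\[
\widehat\Phi(w,\ga,y)=\Phi(w,\ga)+(0,y\cdot x).
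\]
The derivative of $\widehat\Phi$ at the origin is $(w,\ga,y)\mapsto(\De w,\ w_{nn}-\ga+y\cdot x)$. As before, it has index zero. It is injective because $w_{nn}=j(j-1)w$ on $\Ga$ for homogeneous harmonic polynomials of degree $j$. So $\widehat\Phi$ is a local diffeomorphism.

For $\|w\|_2+|\ga|\le C\rho^N$ and $|z|\le\frac12$, let $(\hat w,\hat\ga,y)=\widehat\Phi^{-1}(0,\cR)$. Let $\Pi$ be the nearest point projection onto $\ol B_{1/2}$. By Schauder's theorem, the map
\[
(w,\ga,z)\mapsto\big(\hat w,\ \hat\ga,\ \Pi(z-(\sg_c-1)y)\big)
\]
has a fixed point. It remains to show that $y=0$ there. If not, then $|z|=\frac12$ and $(\sg_c-1)\,y\cdot z<0$.

Up to an error $O(\rho^{2N})$, the function $y\cdot x$ is the projection of $\cR$ onto the linear functions, and $\cR$ equals $(N-1)(q_2-q_1)\circ T_w$. Testing the equations for $v_1$ and $v_2$ with the coordinate functions gives
\[
\int_{\pa\Om_w}(q_2-q_1)\,x=(\sg_c-1)\int_{D_\rho}\gr v_2=:m .
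\]
Hence $y=C_Nm+O(\rho^{2N})$ with $C_N>0$. Since $\gr v_1=z+O(\rho)$ in $D_\rho$,
\[
m\cdot z=\mathcal J+O(\rho^{N+1}),\qquad\mathcal J=(\sg_c-1)\int_{D_\rho}\gr v_1\cdot\gr v_2 .
\]
Taking $\zeta=e$ in \eqref{two}, we find
\[
\mathcal J=(\sg_c-1)\int_{D_\rho}|\gr v_2|^2+\int|\gr e|^2=(\sg_c-1)\int_{D_\rho}|\gr v_1|^2-\int\sg|\gr e|^2 .
\]
Use the first expression if $\sg_c>1$ and the second if $\sg_c<1$. In both cases
\[
(\sg_c-1)\mathcal J\ge C^{-1}\int_{D_\rho}|\gr v_1|^2\ge C^{-1}\rho^N .
\]
So $(\sg_c-1)\,y\cdot z>0$ for small $\rho$, a contradiction. Hence $y=0$, and \eqref{fix} holds.
\end{proof}

\section{Comparison with Serrin's overdetermined problem}
In the one phase case, the condition that $u_n$ be constant characterizes balls in every dimension \cite{Se}. Problem \eqref{odp} asks instead that $u_{nn}$ be constant. Theorem \ref{thm II} shows that this condition does not characterize balls, even among star-shaped domains. It also shows that the hypothesis $d=\frac{N-1}N$ in the result of \cite{MP} cannot be weakened to $d\ge\frac{N-1}N-4N^{-2}$ when $N$ is large.

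Two questions remain open. First, we do not determine the least dimension in which a nontrivial one phase solution exists. By Theorem \ref{thm I} it is at least $3$, but our compactness argument gives no explicit value of $N_0$. Second, our examples are not convex, and we do not know whether convex solutions must be balls when $N\ge3$.

\section{Appendix}
\begin{lemma}\label{barrier}
The analytic solution of \eqref{y0} with $y(0)=1/\sqrt3$ extends to an interval $(P_-,P_+)$ with $-\infty<P_-<0<P_+<1$. On this interval $0.3<y<1$, and $y\to1$ at both ends.
\end{lemma}

\begin{proof}
Put $x=P$ for $0\le P<1$ (case $+$) and $x=-P/(1-P)$ for $P\le0$ (case $-$). In both cases $0\le x<1$, and the equation becomes
\begin{equation}\label{pm}
x(1-x)(1-y)y'=3y^2-1+xG_\pm(y),\qquad G_+=1-2y-y^2,\quad G_-=2y-2y^2 .
\end{equation}
We show that the Taylor polynomial $T=\sum_{j=0}^8y_jx^j$ of $y$ is a lower barrier. Write $T^2=\sum_{j=0}^{16}s_jx^j$. Starting from $y_0=1/\sqrt3$, the coefficients with $1\le j\le8$ are determined by
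\[
jy_j-\Big(3+\frac j2\Big)s_j=
\begin{cases}
(j-3)y_{j-1}-\frac{j+1}2s_{j-1}+\delta_{j1}&\text{in case }+,\\[2pt]
(j+1)y_{j-1}-\frac{j+3}2s_{j-1}&\text{in case }-.
\end{cases}
\]
They lie in $\mathbb Q(\sqrt3)$. Their values are listed below, each with an error of less than one unit in the last digit.
\[
\begin{array}{c|rr||c|rr}
j&y_j\ (+)&y_j\ (-)&j&s_j\ (+)&s_j\ (-)\\\hline
0&0.57735&0.57735&8&0.4982&0.8132\\
1&0.16046&-0.16046&9&0.1374&-0.2265\\
2&0.12807&-0.03239&10&0.1089&-0.0476\\
3&0.07391&0.02178&11&0.0631&0.0307\\
4&0.02345&0.02549&12&0.0203&0.0373\\
5&0.00680&-0.00460&13&0.0053&-0.0061\\
6&0.01915&-0.03949&14&0.0167&-0.0553\\
7&-0.01452&-0.00416&15&-0.0125&-0.0058\\
8&0.42991&0.70052&16&0.1848&0.4907
\end{array}
\]
In both cases $T>0.3$ on $[0,1]$ and $T(1)>1.08$. The residual
\[
R_\pm=3T^2-1+xG_\pm(T)-x(1-x)(1-T)T'
\]
is given by
\begin{align*}
x^{-9}R_+&=6y_8-5s_8+\sum_{j=9}^{16}s_jx^{j-9}\Big(2+\Big(1+\frac j2\Big)(1-x)\Big),\\
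x^{-9}R_-&=10y_8-6s_8+\sum_{j=9}^{16}s_jx^{j-9}\Big(1+\Big(2+\frac j2\Big)(1-x)\Big).
\end{align*}
In case $+$ only $s_{15}$ is negative, so
\[
x^{-9}R_+\ge6y_8-5s_8+2s_9-10.5\,|s_{15}|>0.2 .
\]
In case $-$ we use $x^i(1-x)\le\frac1{2(i+1)}$ for $i\ge1$. The factor multiplying $s_j$ is then at most $2.75$ for $j\ge10$, and it is at most $7.5$ for $j=9$. Hence
\[
x^{-9}R_-\ge7.005-4.880-7.5\cdot0.227-2.75\cdot0.116>0.1 .
\]
As long as $y<1$ and $T<1$, it follows that $g=y-T$ satisfies $xg'>m(x)g$ for $x>0$, with a continuous function $m(x)=3+3\sqrt3+O(x)$. Since $g=O(x^9)$ and $9>3+3\sqrt3$, the increasing function $g\exp(-\int m/x\,dx)$ tends to $0$ as $x\to0$. Therefore $g>0$. Thus $y>T$ on the maximal interval in $(0,1)$ on which $y<1$. Because $T(1)>1$, this interval ends at some point $x<1$, where $y\to1$.
\end{proof}

The second lemma is the usual Schauder estimate, with its dependence on the dimension made explicit.

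\begin{lemma}\label{schauder}
There are constants $C$ and $A$, independent of $N$, such that
\[
\|w\|_{2,\Om_0}\le CN^A\big(\|\De w\|_{0,\Om_0}+\|w\|_{2,\Ga}\big),\qquad\|w\|_{2,\Ga}\le CN^A\big(\|\De_\tau w\|_{0,\Ga}+\max_\Ga|w|\big).
\]
\end{lemma}

\begin{proof}
Let $[\,\cdot\,]$ denote the $\frac12$-H\"older seminorm. Let $\mathbb H$ be $\RR^N$ or a half-space, and let $w\in\cC^{2,1/2}(\ol{\mathbb H})$ have compact support and vanish on $\pa\mathbb H$. We claim that
\[
[D^2w]\le CN^{15}[\De w].
\]
After scaling, we may assume that $[D^2w]=1$ and that $D^2w(x)-D^2w(y)$ has operator norm at least $\frac12$ for two points with $|x-y|=1$. Let $R=C_1N^6$, with $C_1$ large. If $B_R(x)\subset\mathbb H$, take $B=B_R(x)$. Otherwise let $B$ be the half-ball of radius $3R$ centered at the projection of $x$ onto $\pa\mathbb H$.

Let $w_1$ be $w$ minus its second order Taylor polynomial at the center of $B$. Then $w_1$ vanishes on the flat part of $\pa B$, if there is one. In $B$ we have $|w_1|\le CR^{5/2}$ and $|\De w_1|\le CR^{1/2}[\De w]$. Let $w_2$ be the harmonic function in $B$ with the same boundary values as $w_1$. By the maximum principle,
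\[
|w_1-w_2|\le CR^{5/2}[\De w].
\]
By the interior estimates for harmonic functions \cite[Theorem 2.10]{GT}, applied after odd reflection if necessary, $D^3w_2$ has norm at most $CN^3R^{-1/2}\le\frac14$ in $B_2(x)\cap\mathbb H$. So the Hessian of $w_1-w_2$ has seminorm at most $2$ in this set, and operator norm at least $\frac18$ at $x$ or at $y$. A second difference along a segment of fixed length then gives $\max|w_1-w_2|\ge C^{-1}$. This proves the claim.

Near each of its points, $\Ga$ is a graph over a ball of fixed radius, with derivatives bounded in operator norm uniformly in $N$. We flatten $\Ga$ and freeze the coefficients on balls of radius $\delta$. This changes $\De$ or $\De_\tau$ by an operator whose second order coefficients are $O(\delta)$ in operator norm and whose first order coefficients are $O(N)$. Taking a trace costs a factor $N$. With $\delta$ a fixed negative power of $N$, the standard localization and interpolation argument \cite[Chapter 6]{GT} therefore loses only powers of $N$. In the first estimate, $\max|w|$ is controlled by the maximum principle.
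\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Bl} W. Blaschke, \emph{Kreis und Kugel}, 2nd ed., de Gruyter, Berlin, 1956.
\bibitem{Ca} L. Cavallina, Local analysis of a two phase free boundary problem concerning mean curvature, arXiv:2005.01012 (2020).
\bibitem{dD} J. de Dios Pont, Convex sets can have interior hot spots, arXiv:2412.06344 (2024).
\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.
\bibitem{Hi} E. Hille, \emph{Ordinary Differential Equations in the Complex Domain}, Wiley, 1976.
\bibitem{Hs} W.-Y. Hsiang, Generalized rotational hypersurfaces of constant mean curvature in the Euclidean spaces I, J. Differential Geom. 17 (1982), 337--356.
\bibitem{Li} G. M. Lieberman, \emph{Oblique Derivative Problems for Elliptic Equations}, World Scientific, 2013.
\bibitem{MP} R. Magnanini and G. Poggesi, On the stability for Alexandrov's Soap Bubble theorem, J. Anal. Math. 139 (2019), 179--205.
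\bibitem{Ni} L. Niebel, Spherical rigidity for an exterior overdetermined problem with Neumann data prescribed by mean curvature, arXiv:2604.07002 (2026).
\bibitem{Re} R. C. Reilly, Applications of the Hessian operator in a Riemannian manifold, Indiana Univ. Math. J. 26 (1977), 459--472.
\bibitem{Se} J. Serrin, A symmetry problem in potential theory, Arch. Rational Mech. Anal. 43 (1971), 304--318.
\end{thebibliography}

\end{document}
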